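# Interdependent Bilateral Trade: Exact Guarantees under Arbitrary Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** When values are interdependent, incentive-compatible bilateral trade may fail to approximate both the welfare and the gains from trade. We ask what can be guaranteed with no restriction on what the players know. Signals may be multi-dimensional and correlated, and valuations need not be separable or monotone.

For every distribution $F$ of the buyer's value, we show that the worst-case approximation ratio to the welfare is exactly
$$1+\frac{\mathbb E[v_b]}{W(F)},\qquad W(F)=\max_{a>0}\Big(\sqrt a-\sqrt{\mathbb E[(a-v_b)^+]}\Big)^2 .$$
A posted price that depends only on $F$ achieves this ratio. No Bayesian incentive-compatible mechanism guarantees a better one, even if it is tailored to the information structure.

For gains from trade, we characterize all joint distributions of values under which information can destroy the market. This happens if and only if the states can be ordered so that, at every cut, the buyer's average value below the cut is at most the seller's average value above it.

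## 1 Introduction

In bilateral trade, a seller owns an item that she values at $v_s$, and a buyer values it at $v_b$. A mechanism must be incentive-compatible, individually rational and budget-balanced. These constraints rule out efficiency [MS83], so we ask how well the optimal welfare, or the optimal gains from trade, can be approximated.

The answer depends on what the players know.

1. **Independent private values.** The tight constants are now known. They are $0.738\ldots$ for the welfare of a posted price [LSD+26], $0.888\ldots$ for the welfare of the best mechanism [LQW26], and $1/2$ for its gains from trade [LQRW26].
2. **Correlated private values.** The welfare can be approximated within a factor of $e/(e-1)$ [DS24].
3. **Interdependent values.** Each player may know something about the other's value, so willingness to trade is itself bad news [Ake70]. Here no constant approximation is possible in general [DEG+25].

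Positive results for the third model have come from restricting information. Dobzinski, Eden, Goldner, Shaulker and Tsilivis [DEG+25] consider independent one-dimensional signals. Their mechanisms need a seller who is fully informed or fully uninformed, or polynomial valuations. Durvasula and Roughgarden [DR26] bound the gains from trade in every sequential equilibrium of offer mechanisms. Their bounds vanish as the seller's most pessimistic signal, or the buyer's most optimistic one, becomes rare.

Two questions of [DEG+25] motivate this paper. Which natural conditions allow a good approximation to the welfare? And which allow non-trivial gains from trade? We answer both with conditions on the values alone. The conditions suffice under every information structure, and they are necessary for such a guarantee.

### Our Model

An information structure is a joint distribution of the two values and of two signals, one observed by each player. This contains the model of [DEG+25], where the values are functions of independent signals. It also allows correlated signals, and uncertainty that neither player observes, as in [Car16, BD24a, DR26]. The designer knows the information structure and may use any Bayesian incentive-compatible, interim individually rational mechanism that never runs a deficit.

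### Welfare: The Exact Approximation Ratio

**Informal Theorem:** *Fix the distribution $F$ of the buyer's value. Over all nonnegative seller values and all information structures, the best approximation ratio that can be guaranteed is exactly $1+\mathbb E[v_b]/W(F)$. It is achieved in an equilibrium of a posted price that depends only on $F$.*

The quantity $W(F)$ is a relative of the monopoly revenue. The monopoly revenue maximizes $1-w$ times the $w$-th quantile of $F$. In $W(F)$, the quantile is replaced by the average value below it.

The formula has several consequences (Section 6).

- The ratio is $5$ for a buyer whose value is uniform on $[0,1]$.
- The worst ratio over all monotone hazard rate distributions is about $7.40$.
- For polynomial valuations of degree $k$ with nonnegative coefficients, the ratio is $\Theta(k)$. This closes the gap between $\Omega(k)$ and $O(k^2)$ in [DEG+25].
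- In general, a constant ratio is possible exactly when the buyer's value is a constant fraction of its mean with constant probability.

### Gains from Trade: When Can Information Destroy the Market?

The welfare impossibility follows from a more general theorem. Fix a joint distribution $\mathcal D$ of the two values. Arrange the states on a line by coupling them with a uniform variable $u\in[0,1]$. The *margin* of $\mathcal D$ is
$$M(\mathcal D)=\inf_{u}\ \sup_{0<w<1}\ \Big(\mathbb E[v_b\mid u\le w]-\mathbb E[v_s\mid u>w]\Big).$$

**Informal Theorem:** *Every finite information structure admits a mechanism with gains from trade at least $M(\mathcal D)$. If $M(\mathcal D)\le 0$, there are information structures in which the gains from trade of every mechanism are arbitrarily small.*

This is a two-sided version of Akerlof's condition. For example, let $v_s$ be uniform on $[0,1]$ and let $v_b=v_s+\frac12$. If only the seller knows the state, the item always trades at price $1$. If only the buyer knows it, the item always trades at price $\frac12$. Nevertheless the margin is $0$, so partial information on both sides can eliminate essentially all trade.

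Whenever a single quality parameter drives both values, a posted price secures the margin, up to an arbitrarily small loss (Section 4). In such markets, if a posted price cannot guarantee trade then nothing can.

### Closest Earlier Work

Carroll [Car16], building on ideas of Kajii and Morris [KM97], bounds the loss from adverse selection in the accept/reject game at a given price, uniformly over information structures. Our posted-price guarantee is a variant of his bound. Its proof uses his idea of forcing all types to accept and then releasing them gradually. His analysis does not identify what general mechanisms can do.

Brooks and Du [BD24a, BD24b] develop a first-order method for informationally robust mechanism design. For bilateral trade with a known gap between the values, they give a condition under which some information structure leaves almost no gains from trade. We use their method in both directions. We sum local incentive constraints, and in the impossibility we let the signal distribution depend only on the sum of the signals, so that payments cancel.

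Our contribution is a criterion that is necessary and sufficient for every prior, together with the exact welfare ratio that it yields. The two main new steps are a mechanism that couples many posted prices through one report per player, and an ironing argument that makes the margin vanish at all cuts simultaneously.

### Future Work

When the margin is positive, it is a lower bound on the worst-case gains from trade, and we do not determine their exact value. Our exact impossibility uses correlated signals and a budget constraint at every report profile. For independent signals and separable valuations, we match the welfare ratio only up to a factor logarithmic in that ratio (Proposition 9). It would be interesting to close this gap.

## 2 Preliminaries

**Definition 1 (Information Structure).** An *information structure* is a joint distribution of integrable values $(v_b,v_s)$ and signals $(t_b,t_s)$ in standard Borel spaces. The buyer observes $t_b$ and the seller observes $t_s$. We assume that the law of $(t_b,t_s)$ has a density with respect to the product of its marginals. The *prior* $\mathcal D$ is the law of $(v_b,v_s)$. The structure is *finite* if the signals take finitely many values.

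The density assumption holds whenever the signals are finite or independent. It is used only for the existence of equilibria.

A direct mechanism maps the reports to a probability of trade $x$, a payment $P_b$ by the buyer, and a payment $P_s$ to the seller. The buyer's utility is $v_bx-P_b$ and the seller's is $P_s-v_sx$.

**Definition 2 (Feasible Mechanism).** A mechanism is *feasible* if it satisfies three conditions.

- *Bayesian incentive compatibility (BIC):* given their signal, each player maximizes expected utility by reporting truthfully when the other does.
- *Interim individual rationality (IR):* this expected utility is nonnegative.
- *Budget balance:* $P_b\ge P_s$ at every report profile.

All mechanisms that we construct have $P_b=P_s$. We write
$$GFT=\mathbb E[(v_b-v_s)x],\qquad ALG=\mathbb E[v_s]+GFT,\qquad OPT=\mathbb E[\max\{v_b,v_s\}].$$
The approximation ratio is $OPT/ALG$.

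In a *posted price* mechanism, the item trades at price $p$ if both players accept. By the revelation principle, each of its equilibria defines a feasible mechanism. Both players rejecting is always an equilibrium, so our guarantees assert that a good equilibrium exists.

**Definition 3 (Margin).** An *ordering* of $\mathcal D$ is a uniform variable $u\in[0,1]$ jointly distributed with $(v_b,v_s)$. Its margin at the cut $w\in(0,1)$ is
$$M_u(w)=\mathbb E[v_b\mid u\le w]-\mathbb E[v_s\mid u>w].$$
The margin of the prior is $M(\mathcal D)=\inf_u\sup_w M_u(w)$.

Let $Q_b,Q_s$ be the quantile functions of the values, and define the tail means
$$m_b(w)=\frac1w\int_0^wQ_b,\qquad m_s(w)=\frac1{1-w}\int_w^1Q_s .$$
Over all orderings, $m_b(w)$ is the minimum of $\mathbb E[v_b\mid u\le w]$, and $m_s(w)$ is the maximum of $\mathbb E[v_s\mid u>w]$. We use the standard identities [RU00]
$$m_b(w)=\max_a\Big\{a-\frac{\mathbb E[(a-v_b)^+]}{w}\Big\},\qquad m_s(w)=\min_c\Big\{c+\frac{\mathbb E[(v_s-c)^+]}{1-w}\Big\},\tag{1}$$
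whose optima are attained at $a=Q_b(w)$ and $c=Q_s(w)$.

We also use Glicksberg's theorem [Gli52]. A game has an equilibrium if its strategy sets are compact convex subsets of locally convex spaces, and each payoff is continuous and is linear in the player's own strategy.

## 3 Gains from Trade: The Margin of a Prior

**Theorem 1.** *The following two statements hold for every prior $\mathcal D$.*

1. *Every finite information structure with prior $\mathcal D$ has a feasible mechanism with $GFT\ge M(\mathcal D)$.*
2. *If $M(\mathcal D)\le0$, then for every $\epsilon>0$ there is a finite information structure with prior $\mathcal D$ in which every feasible mechanism has $GFT\le\epsilon$.*

Subtracting a constant from $v_b$ lowers the margin by the same constant. Hence $M(\mathcal D)$ is also the exact cost per trade at which the market stops being safe from collapse.

### 3.1 A Mechanism for Positive Margin

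We first give some intuition. At a posted price, the states in which trade fails can be blamed on one of the players. This cuts the states in two, and a positive margin at the cut bounds the loss. Different prices, however, may cut the states in unrelated ways. We therefore ask each player for a single number that governs acceptance at all prices. The cuts are then nested, so they form an ordering.

For a $[0,1]$-valued random variable $N$, a cut $w$ and a price $p$, let
$$\Psi(N;w,p)=\frac{\mathbb E[(v_b-p)N]}{w}+\frac{\mathbb E[(p-v_s)(1-N)]}{1-w}.$$

**Lemma 2.** *For every $\epsilon>0$ there is a finitely supported distribution $\pi$ over pairs $(w,p)\in(0,1)\times\mathbb R$ with the following property. If $(N_w)_{w\in(0,1)}$ are $[0,1]$-valued random variables, jointly distributed with the values and non-decreasing in $w$, then*
$$\mathbb E_{(w,p)\sim\pi}\big[\Psi(N_w;w,p)\big]\ge M(\mathcal D)-\epsilon .$$

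We defer the proof of the lemma to Appendix A.

**Proof of Part 1 of Theorem 1.** Fix $\epsilon,\delta>0$, and take $\pi$ from Lemma 2. Consider the following game.

1. Each player submits a number in $[0,\infty]$.
2. Independent uniform noise from $[0,\delta]$ is added to each number. Call the results $Y$ for the buyer and $Z$ for the seller.
3. A pair $(w,p)$ is drawn from $\pi$. The item trades at price $p$ with probability $1-e^{-\ell_w}$, where $\ell_w=\min\{Y/w,\ Z/(1-w)\}$.

There are finitely many types, the action sets are compact, and the payoffs are continuous. So a mixed equilibrium exists. Fix any equilibrium, and let $B_w$ be the event $Y/w<Z/(1-w)$.

Neither player gains by adding $h>0$ to their number. We divide these two inequalities by $h$ and let $h\to0$, using dominated convergence. Because of the noise, a tie $Y/w=Z/(1-w)$ has probability zero unless $\ell_w=\infty$. We get
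$$\mathbb E\Big[\frac{v_b-p}{w}\,e^{-\ell_w}\mathbb 1_{B_w}\Big]\le0,\qquad \mathbb E\Big[\frac{p-v_s}{1-w}\,e^{-\ell_w}(1-\mathbb 1_{B_w})\Big]\le0,\tag{2}$$
where the expectations include the draw of $(w,p)$. Define
$$N_w=w\,(1-e^{-\ell_w})+e^{-\ell_w}\mathbb 1_{B_w},$$
so that $1-N_w=(1-w)(1-e^{-\ell_w})+e^{-\ell_w}(1-\mathbb 1_{B_w})$. We add both left-hand sides of (2) to $GFT=\mathbb E[((v_b-p)+(p-v_s))(1-e^{-\ell_w})]$ and obtain
$$GFT\ge\mathbb E_{(w,p)\sim\pi}\big[\Psi(N_w;w,p)\big].$$

We claim that $N_w$ is non-decreasing in $w$. For fixed $Y,Z$, the event $B_w$ holds on an upper interval of cuts. Below this interval, $N_w=w(1-e^{-Z/(1-w)})$ is non-decreasing and at most $w$. On the interval, $N_w=1-(1-w)(1-e^{-Y/w})$ is non-decreasing and at least $w$. This proves the claim, and Lemma 2 gives $GFT\ge M(\mathcal D)-\epsilon$.

It remains to obtain individual rationality. The equilibrium defines a BIC direct mechanism with $P_b=P_s$, whose payments are bounded by the largest $|p|$ in the support of $\pi$. A player who submits $0$ trades with probability $O(\delta)$. Hence every type has interim utility at least $-O(\delta)$.

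Let $\delta\to0$ along a subsequence on which the direct mechanisms converge. The limit is feasible and has $GFT\ge M(\mathcal D)-\epsilon$. Finally, the optimal gains from trade are the value of a finite, bounded linear program. They are therefore attained, and they are at least $M(\mathcal D)$. ∎

The game in this proof depends only on the prior, and the bound holds in *all* of its equilibria. The limit in $\delta$ serves only to remove the $O(\delta)$ violation of individual rationality.

### 3.2 An Impossibility for Non-Positive Margin

The construction hides the state $u$ behind a random scale $T$. The buyer sees roughly $Tu$ and the seller sees roughly $T(1-u)$. If $\log T$ is spread over a long range, a player's signal says almost nothing about $u$, although the two signals together nearly reveal it.

Suppose that the margin is zero at every cut. Then a mechanism has no slack at any scale. A slight tilt of $T$ toward larger values makes both players a little more pessimistic, and this confines trade to the largest scales, which have small probability. The next lemma supplies an ordering with zero margin at every cut.

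**Lemma 3.** *Suppose that $M(\mathcal D)\le0<\mathbb E[v_b-v_s]$. Then there is an ordering $u$ such that $M_u(w)=0$ for all $w\in(0,1)$, and $\mathbb E[v_b-v_s\mid u]\ge0$ almost surely.*

We first prove the impossibility using the lemma, and then prove the lemma.

**Proof of Part 2 of Theorem 1.** Let $\Delta=\mathbb E[v_b-v_s]$. If $\Delta\le0$, constant signals give $GFT\le0$. So assume that $\Delta>0$, and take $u$ from Lemma 3. Write $b(u)=\mathbb E[v_b\mid u]$ and $s(u)=\mathbb E[v_s\mid u]$, and let
$$f(w)=\frac1w\int_0^wb=\frac1{1-w}\int_w^1s .$$
The function $f$ is locally absolutely continuous on $(0,1)$, with $b=f+uf'$ and $s=f-(1-u)f'$ almost everywhere. Therefore
$$b-s=f'\ge0,\qquad (1-u)\,b+u\,s=f,\qquad \int_0^1f'=\Delta.\tag{3}$$

*The information structure.* Fix a large $H$ and a small $h>0$. Let $T$ be independent of $(u,v_b,v_s)$, with density $\kappa(T)/T$ on $[1,H]$. Here $\kappa(T)=\gamma e^{T/H}$, and the normalizing constant satisfies $\gamma\le1/\ln H$. Set $Y=Tu$ and $Z=T(1-u)$.

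Let $\xi_b,\xi_s$ be further independent variables with a fixed smooth density supported in $[1,2]$, and define
$$i=\lfloor(Y-\xi_b)/h\rfloor,\qquad j=\lfloor(Z-\xi_s)/h\rfloor .$$
If $i,j\ge0$, the buyer observes $i$ and the seller observes $j$. Otherwise both observe a special signal $*$. This is a finite information structure with prior $\mathcal D$.

The signal $*$ has probability at most $2\,\mathbb E[2/T]\le4e/\ln H$. Since the values are integrable, the gains from trade on this event tend to $0$ as $H\to\infty$, uniformly over mechanisms and over $h$.

The pair $(Y,Z)$ has density $r(Y+Z)$ on the positive quadrant, where $r(T)=\kappa(T)T^{-2}\,\mathbb 1_{[1\le T\le H]}$. The function $r$ is non-increasing on $[1,\infty)$. So on the nonnegative quadrant, the pair $(Y-\xi_b,Z-\xi_s)$ has density $\mathbb E[r(y+z+\xi_b+\xi_s)]$ at $(y,z)$, and this is a non-increasing function of $y+z$. Consequently, each signal pair $(i,j)$ with $i,j\ge0$ has probability $q_{i+j}$ for a non-increasing sequence $q$.

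*Summing the incentive constraints.* Fix a feasible mechanism. Extend $x,P_b,P_s$ by zero to all other integer pairs, in particular to those with a negative coordinate.

A buyer of type $i\ge1$ does not gain by reporting $i-1$, and type $0$ has nonnegative utility. Averaging these constraints over the buyer's types, and doing the same for the seller, gives
$$\mathbb E\big[v_b\,(x(i,j)-x(i-1,j))\big]\ \ge\ \sum_{i,j\ge0}(q_{i+j}-q_{i+j+1})\,P_b(i,j),$$
$$\sum_{i,j\ge0}(q_{i+j}-q_{i+j+1})\,P_s(i,j)\ \ge\ \mathbb E\big[v_s\,(x(i,j)-x(i,j-1))\big].$$
The weights are the same in both sums and are nonnegative, and $P_b\ge P_s$. Hence
$$\mathbb E\big[v_b\,(x(i,j)-x(i-1,j))-v_s\,(x(i,j)-x(i,j-1))\big]\ge0.\tag{4}$$

Let $\tilde x(Y,Z)$ be the expectation of $x(i,j)$ over $\xi_b,\xi_s$. It is the convolution of a $[0,1]$-valued function with a fixed smooth density. So it is smooth, and its second derivatives are bounded by a constant $C$ that does not depend on the mechanism, on $h$, or on $H$. It vanishes when $Y\le1$ or $Z\le1$.

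Lowering $i$ by one amounts to lowering $Y$ by $h$, and likewise for $j$ and $Z$. We divide (4) by $h$, apply Taylor's theorem, and condition on $(T,u)$. This gives
$$\mathbb E\big[b(u)\,\partial_Y\tilde x-s(u)\,\partial_Z\tilde x\big]\ge-\eta,\qquad\text{where }\eta=Ch\,\mathbb E\big[|v_b|+|v_s|\big].\tag{5}$$

*Bounding the gains from trade.* Let $X(T,u)=\tilde x(Tu,T(1-u))$. Then
$$\partial_Y\tilde x=\partial_TX+\frac{1-u}{T}\,\partial_uX,\qquad \partial_Z\tilde x=\partial_TX-\frac uT\,\partial_uX .$$
By (3), the integrand in (5) equals $f'\,\partial_TX+f\,\partial_uX/T$. Define
$$\Gamma(T)=\int_0^1f'(u)\,X(T,u)\,du .$$
Then $0\le\Gamma\le\Delta$ and $\Gamma(1)=0$. Moreover, $\mathbb E[\Gamma(T)]$ equals the gains from trade outside the signal $*$.

The function $X(T,\cdot)$ vanishes near $0$ and near $1$, so integration by parts gives $\int_0^1f\,\partial_uX\,du=-\Gamma(T)$. Using $\kappa'=\kappa/H$, Inequality (5) becomes
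$$-\eta\le\int_1^H\Big(\Gamma'-\frac\Gamma T\Big)\frac{\kappa}{T}\,dT=\int_1^H\kappa\,\Big(\frac\Gamma T\Big)'dT=\frac{\kappa(H)\Gamma(H)}{H}-\frac{\mathbb E[\Gamma(T)]}{H}.$$
We conclude that
$$\mathbb E[\Gamma(T)]\le\frac{e\Delta}{\ln H}+H\eta .$$
Choosing first $H$ large and then $h$ small makes the total gains from trade at most $\epsilon$. ∎

**Proof of Lemma 3.** The idea is to take the least informative ordering whose margin is nowhere positive.

Let $\mathcal G$ be the set of integrable functions $V=(b,s):[0,1]\to\mathbb R^2$ such that $\int_0^1\psi(V)\le\mathbb E[\psi(v_b,v_s)]$ for every convex Lipschitz $\psi$. By Jensen's inequality, the conditional mean of the values given any ordering belongs to $\mathcal G$.

Conversely, Strassen's theorem [Str65] states that two integrable distributions on $\mathbb R^2$ related by these inequalities can be coupled so that the first variable is the conditional mean of the second. So every $V\in\mathcal G$ is the conditional mean given some ordering.

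The set $\mathcal G$ is convex and closed in $L^1$. It is uniformly integrable, as we see by taking $\psi=(|\cdot|-K)^+$. It is therefore weakly compact, by the Dunford–Pettis theorem. Define
$$\phi_V(w)=(1-w)\int_0^wb-w\int_w^1s .$$
This is $w(1-w)$ times the margin at $w$. It is continuous in $w$, vanishes at $0$ and $1$, and is weakly continuous in $V$. In particular, the infimum defining $M(\mathcal D)$ is attained, and the set of $V\in\mathcal G$ with $\phi_V\le0$ is nonempty and weakly compact.

Let $V$ minimize $\int_0^1\sqrt{1+|V|^2}$ over this set. A minimizer exists because this functional is convex and continuous, and hence weakly lower semicontinuous.

To *pool* an interval $I$ is to replace $V$ on $I$ by its average $(\bar b_I,\bar s_I)$. Pooling keeps $V$ in $\mathcal G$ and leaves $\phi_V$ unchanged outside the interior of $I$. On $I$, it turns $\phi_V$ into a quadratic with second derivative $-2(\bar b_I-\bar s_I)$. By strict convexity, pooling strictly lowers the objective unless $V$ is constant on $I$ (almost everywhere). Hence:

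$(\star)$ If pooling $I$ preserves $\phi_V\le0$, then $V$ is constant on $I$.

*Step 1: $b\ge s$ almost everywhere.* If $\bar b_I<\bar s_I$, the pooled quadratic is convex and is non-positive at both ends of $I$. By $(\star)$, $V$ is then constant on $I$.

Suppose that such an interval exists, and extend it to a maximal interval $J$ on which $V$ is constant. Since $\int_0^1(b-s)>0$, the interval $J$ is not all of $[0,1]$. A slightly larger interval still has a negative average of $b-s$. So $V$ is constant on that interval too, which contradicts maximality. Thus all interval averages of $b-s$ are nonnegative, and $b\ge s$ almost everywhere.

*Step 2: $\phi_V\equiv0$.* Otherwise, let $(w_1,w_2)$ be a connected component of $\{\phi_V<0\}$, so that $\phi_V(w_1)=\phi_V(w_2)=0$. Pooling $I$ changes $\phi_V$ by at most $2\int_I(|b|+|s|)$. So every point of the component has a neighborhood that can be pooled while preserving $\phi_V\le0$.

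By $(\star)$, $V$ is locally constant, and hence constant, on $(w_1,w_2)$. There $\phi_V$ is a quadratic, which is concave by Step 1 and vanishes at both ends. It is therefore nonnegative, a contradiction. ∎

## 4 Posted Prices

We now show that a posted price secures the margin of any single cut, measured by the tail means. In this section the signals need not be finite.

**Theorem 4.** *Fix $w\in(0,1)$ and $a\ge c$, and let $p=(1-w)a+wc$. In every information structure, the posted price $p$ has an equilibrium with*
$$GFT\ \ge\ a-c-\frac{\mathbb E[(a-v_b)^+]}{w}-\frac{\mathbb E[(v_s-c)^+]}{1-w}.$$

**Proof.** A strategy $\sigma_i$ maps player $i$'s signal to a probability of accepting. We view it as an element of $L^\infty$ with the weak* topology, in which the set of strategies is compact and metrizable. The interim gains from accepting are
$$G_b[\sigma_s]=\mathbb E[(v_b-p)\sigma_s(t_s)\mid t_b],\qquad G_s[\sigma_b]=\mathbb E[(p-v_s)\sigma_b(t_b)\mid t_s].$$
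By the density assumption, these are integral operators with integrable kernels. So weak* convergence of the opponent's strategy implies convergence of $G_i$ almost everywhere and in $L^1$. Expected utilities are therefore jointly continuous. By Glicksberg's theorem, an equilibrium exists even if given sets of types are forced to accept.

*Releasing the types.* Let $A_i^0$ contain all types of player $i$. Given $A_b^k$ and $A_s^k$, let $\sigma^k$ be an equilibrium of the game in which these types are forced to accept. Set
$$A_i^{k+1}=\{t_i\in A_i^k:\ G_i[\sigma^k_{-i}](t_i)\ge0\}.$$
Let $K_i(t_i)$ be the index $k$ with $t_i\in A_i^k\setminus A_i^{k+1}$, or $\infty$ if there is none. Let $\sigma^\infty$ be a subsequential limit of $\sigma^k$.

We check that $\sigma^\infty$ is an equilibrium of the unconstrained game. Types with $K_i=\infty$ accept and have a nonnegative gain in every round, and hence also in the limit. On the set $\{K_i\le k\}$, in every later round $n$, the integral of $\sigma_i^nG_i[\sigma_{-i}^n]$ equals the integral of $G_i[\sigma_{-i}^n]^+$. This equality passes to the limit. So almost every type best responds, and we can correct the strategies on a null set.

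Let $U_b,U_s\ge0$ be the expected utilities in this equilibrium, so that $GFT=U_b+U_s$.

*Charging the failures to trade.* Define the $[0,1]$-valued variables
$$N_b=\sigma_s^{K_b}(t_s)\,\big(\mathbb 1_{[K_b<\infty]}+w\,\mathbb 1_{[K_b=\infty]}\big),\qquad N_s=\sigma_b^{K_s}(t_b)\,\big(\mathbb 1_{[K_s<\infty]}+(1-w)\,\mathbb 1_{[K_s=\infty]}\big).$$
A released type has a negative gain in the round of its release. The types that are never released contribute at most $U_i$ in equilibrium. Therefore
$$\mathbb E[(v_b-p)N_b]\le w\,U_b,\qquad \mathbb E[(p-v_s)N_s]\le(1-w)\,U_s.\tag{6}$$

Moreover, $N_b+N_s\ge1$. Indeed, if $K_b$ is finite and $K_b\le K_s$, the seller is still forced to accept in round $K_b$, so $N_b=1$. The symmetric case gives $N_s=1$. If both indices are infinite, then $N_b=w$ and $N_s=1-w$.

Since $a-p=w(a-c)$ and $p-c=(1-w)(a-c)$, we have pointwise
$$\frac{(v_b-p)N_b}{w}\ge(a-c)N_b-\frac{(a-v_b)^+}{w},\qquad \frac{(p-v_s)N_s}{1-w}\ge(a-c)N_s-\frac{(v_s-c)^+}{1-w}.$$
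Adding these, taking expectations and applying (6) proves the theorem. ∎

Call $\mathcal D$ a *quality prior* if both values are non-decreasing functions of one real random variable.

**Corollary 5.** *For every $w\in(0,1)$, some posted price guarantees $GFT\ge m_b(w)-m_s(w)$ in every information structure with prior $\mathcal D$. If $\mathcal D$ is a quality prior, then*
$$M(\mathcal D)=\sup_w\big(m_b(w)-m_s(w)\big).$$
*Hence, for quality priors, some mechanism can guarantee positive gains from trade if and only if a posted price can.*

**Proof.** We may assume that $m_b(w)>m_s(w)$. Then $Q_b(w)>Q_s(w)$, and we apply Theorem 4 and (1) with $a=Q_b(w)$ and $c=Q_s(w)$.

Every ordering has $M_u(w)\ge m_b(w)-m_s(w)$. For a quality prior, the ordering with $(v_b,v_s)=(Q_b(u),Q_s(u))$ attains equality at all cuts. The last claim now follows from Part 2 of Theorem 1. ∎

**Corollary 6.** *Let $d$ be the sum of the standard deviations of the two values, and suppose that $\Delta=\mathbb E[v_b-v_s]\ge Kd$ for some $K>1$. In every information structure, the price $\mathbb E[v_b+v_s]/2$ has an equilibrium that obtains a $\frac{K-1}{K+1}$ fraction of the optimal gains from trade.*

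**Proof.** Theorem 4 with $w=\frac12$, $a=\mathbb E[v_b]$ and $c=\mathbb E[v_s]$ gives
$$GFT\ge\Delta-\mathbb E|v_b-a|-\mathbb E|v_s-c|\ge\Delta-d .$$
The optimal gains from trade are $\mathbb E[(v_b-v_s)^+]\le\Delta+d$. ∎

## 5 Welfare: The Exact Approximation Ratio

In this section and the next, values are nonnegative and $v_b$ has a distribution $F$ with positive finite mean. Let $L(a)=\mathbb E[(a-v_b)^+]$, and note that $L(a)<a$ for $a>0$. By (1), and by optimizing over $w$ for a fixed $a$,
$$W(F)=\max_{a>0}\big(\sqrt a-\sqrt{L(a)}\big)^2=\sup_{0<w<1}(1-w)\,m_b(w).\tag{7}$$
The maximum exists because the maximand is continuous, positive, and at most $\min\{a,\ \mathbb E[v_b]^2/a\}$. Let $\rho(F)=1+\mathbb E[v_b]/W(F)$.

**Theorem 7.** *The following two statements hold for every such $F$.*

1. *Let $a$ attain the maximum in (7), and let $p=a-\sqrt{aL(a)}$. In every information structure with $v_b\sim F$, the posted price $p$ has an equilibrium with $ALG\ge W(F)$ and approximation ratio at most $\rho(F)$.*
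2. *For every $\epsilon>0$, there is a finite information structure with $v_b\sim F$ in which every feasible mechanism has $ALG\le W(F)+\epsilon$ and approximation ratio at least $\rho(F)-\epsilon$.*

**Proof of Part 1.** Suppose first that $L(a)>0$, and let $w=\sqrt{L(a)/a}$, so that $p=(1-w)a$. We apply Theorem 4 with $c=0$. Since $GFT\ge0$ in equilibrium,
$$ALG\ge\mathbb E[v_s]+(1-w)\,GFT\ge(1-w)\Big(a-\frac{L(a)}w\Big)=W(F).$$

If $L(a)=0$, then $v_b\ge p=W(F)$ almost surely. In this case it is an equilibrium for the buyer to always accept, and for the seller to accept when $\mathbb E[v_s\mid t_s]\le p$. The seller's utility is at least $p-\mathbb E[v_s]$, so again $ALG\ge W(F)$.

In both cases we also have $ALG\ge\mathbb E[v_s]$. Therefore
$$\frac{OPT}{ALG}\le\frac{\mathbb E[v_s]+\mathbb E[v_b]}{\max\{\mathbb E[v_s],\,W(F)\}}\le\rho(F).$$
∎

**Proof of Part 2.** Write $W=W(F)$, and fix $0<\delta<W/\mathbb E[v_b]$. Let $u$ be uniform, and consider the prior
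$$v_b=Q_b(u),\qquad v_s=\frac W\delta\,\mathbb 1_{[u>1-\delta]} .$$
For $w\le1-\delta$, Equation (7) gives $\mathbb E[v_s\mid u>w]=W/(1-w)\ge m_b(w)$. For $w>1-\delta$, we have $\mathbb E[v_s\mid u>w]=W/\delta\ge\mathbb E[v_b]\ge m_b(w)$. So the margin of this prior is not positive.

By Theorem 1, there are finite information structures in which the welfare of every feasible mechanism exceeds $\mathbb E[v_s]=W$ by an arbitrarily small amount. On the other hand,
$$OPT\ge W+\mathbb E\big[v_b\,\mathbb 1_{[u\le1-\delta]}\big],$$
which tends to $W+\mathbb E[v_b]$ as $\delta\to0$. ∎

One may prefer a benchmark that sees both signals but not the values themselves. That benchmark lies between $\mathbb E[v_b]$ and $OPT$, so the worst-case ratio against it lies between $\rho(F)-1$ and $\rho(F)$.

## 6 Families of Information Structures

We now evaluate the formula on natural families. In all of the guarantees below, the seller's value is arbitrary.

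**Corollary 8.** *The following statements hold.*

1. *The largest value of $\rho(F)$ over distributions with monotone hazard rate is $1+1/\max_a\big(\sqrt a-\sqrt{a-1+e^{-a}}\big)^2\approx7.40$.*
2. *If $v_b\le K\,\mathbb E[v_b]$ almost surely, then $\rho(F)\le1+(\sqrt K+\sqrt{K-1})^2\le4K-1$. The first inequality is tight.*
3. *If $v_b$ is a nonnegative combination of powers $t^j$, where $0\le j\le k$ and each $t$ is a signal that is uniform on $[0,1]$, then $\rho(F)\le1+e(k+1)$.*
4. *If $\Pr[v_b\ge\mathbb E[v_b]/R]\ge1/R$, then $\rho(F)\le1+4R^3$. Conversely, if $\rho(F)<1+R$, then $\Pr[v_b\ge\mathbb E[v_b]/R]\ge1/R$.*

**Proof.** Normalize $\mathbb E[v_b]=1$.

1. A distribution with monotone hazard rate is dominated in the convex order by the exponential distribution with the same mean [SS07, Theorem 3.A.55]. Hence $L(a)\le a-1+e^{-a}$, with equality for the exponential distribution. The maximum is about $0.1562$, attained near $a=0.84$.

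2. Take $a=K$, so that $L(a)=K-1$. For the distribution supported on $\{0,K\}$, this choice of $a$ is optimal.

3. The lower tail mean of a sum is at least the sum of the lower tail means. The lower tail mean of $t^j$ is $w^j\,\mathbb E[t^j]\ge w^k\,\mathbb E[t^j]$. Hence $m_b(w)\ge w^k$, and $w=k/(k+1)$ gives $W(F)\ge1/(e(k+1))$.

4. For $a=1/R$ we have $L(a)\le a(1-1/R)$. So $W(F)\ge a\big(1-\sqrt{1-1/R}\big)^2\ge1/(4R^3)$. Conversely, suppose that $(1-w)m_b(w)>1/R$ for some $w$. Since $m_b(w)\le1$, we get $1-w>1/R$. We also get $Q_b(w)\ge m_b(w)>1/R$. ∎

For polynomial valuations of degree $k$, [DEG+25] prove an upper bound of $O(k^2)$ and a lower bound of $k$. Their analysis and their hard instance both use nonnegative coefficients. Part 3 shows that the right order for this family is $\Theta(k)$.

Finally, the condition in Part 4 remains necessary in the model of [DEG+25]. The proof is the classical one-sided lemons argument [Ake70, Sam84].

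**Proposition 9.** *Let $R=\rho(F)-1$ and $\epsilon>0$. There is an information structure with $v_b\sim F$, independent signals, and separable non-decreasing valuations, in which every feasible mechanism has approximation ratio at least $R/(1+\ln R)-\epsilon$.*

**Proof.** Let the seller observe a uniform signal $u$, and let the buyer's signal be uninformative. Set $v_b=Q_b(u)$ and $v_s=m_b(u)+\eta u$ for a small $\eta>0$. Let $X(u)$ be the interim probability of trade in a feasible mechanism.

By the envelope formula and interim IR, a seller of type $u$ has utility at least $\int_u^1Xv_s'$. So her expected utility is at least $\int_0^1X(u)\,u\,v_s'(u)\,du$. By the buyer's IR and budget balance, her expected utility is at most $GFT=\int_0^1X\,(Q_b-v_s)$. Therefore
$$0\le\int_0^1X(u)\,\big(Q_b(u)-(u\,v_s(u))'\big)\,du=-2\eta\int_0^1u\,X(u)\,du ,$$
and there is no trade. By (7),
$$ALG=\int_0^1m_b+\frac\eta2\le\int_0^1\min\Big\{\mathbb E[v_b],\frac{W(F)}{1-w}\Big\}\,dw+\frac\eta2=W(F)\,(1+\ln R)+\frac\eta2 .$$
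The claim follows from $OPT\ge\mathbb E[v_b]=R\,W(F)$ by letting $\eta\to0$. ∎

## A Proof of Lemma 2

We use only rational cuts. Replacing $N_w$ by its conditional expectation given the values preserves both $\Psi$ and monotonicity in $w$. So it suffices to consider the set $\mathcal N$ of non-decreasing families $(N_w)_{w\in\mathbb Q\cap(0,1)}$ of $[0,1]$-valued elements of $L^\infty(\mathcal D)$. This set is convex, and it is compact in the product of the weak* topologies. For each $(w,p)$, the map $N\mapsto\Psi(N_w;w,p)$ is affine and continuous.

We claim that $\sup_{w,p}\Psi(N_w;w,p)\ge M(\mathcal D)$ for every $N\in\mathcal N$. The coefficient of $p$ in $\Psi$ is
$$\frac{w-\mathbb E[N_w]}{w(1-w)} .$$
If it is nonzero for some $w$, the supremum is infinite. Otherwise $\mathbb E[N_w]=w$ for all rational $w$. In that case, let $U$ be an independent uniform variable and set $u=\inf\{w:N_w\ge U\}$, with $\inf\emptyset=1$. For rationals $w<w'$,
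$$\{U\le N_w\}\subseteq\{u\le w\}\subseteq\{U\le N_{w'}\}.$$
Hence $u$ is uniform and $\Pr[u\le w\mid v_b,v_s]=N_w$ almost surely. So $u$ is an ordering, and $\Psi(N_w;w,p)=M_u(w)$. Since $M_u$ is continuous on $(0,1)$, the claim follows.

By the claim, the open sets $\{N:\Psi(N_w;w,p)>M(\mathcal D)-\epsilon\}$ cover $\mathcal N$. By compactness, finitely many pairs $(w,p)$ suffice for the cover. The minimax theorem [Sio58] allows us to exchange minimum and maximum for a continuous function on a product of compact convex sets that is affine in each argument. Applying it to $\mathcal N$ and the distributions over these pairs gives the required $\pi$. ∎
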